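# Phase Transitions for the Nonexistence of the MLE in Large Sparse Contingency Tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the support of the extended maximum likelihood estimate (MLE) of a large sparse random table, for every hierarchical log-linear model on a fixed number of variables. As the sample grows, the table passes through finitely many phases, each governed by an explicit partition of the generators of the model. The last phase starts long before the MLE exists. There, with high probability, zero margins are the only obstruction and the classical correction to the degrees of freedom is exact. In particular, the MLE begins to exist with the observation that fills the last zero margin. We also disprove the collapsing conjecture of Eriksson, Fienberg, Rinaldo and Sullivant for three-way tables.

## 1 Introduction

When a log-linear model is fitted to a sparse table, the likelihood often has no maximum. Estimation and testing must then be confined to the *facial set*, the set of cells on which the extended MLE is positive. A cell that lies in a zero sufficient margin is never in the facial set. The traditional remedy is to delete these cells and to subtract one parameter for each zero marginal entry (Bishop et al., 1975). Haberman (1974) showed that this is not enough, since the MLE can fail to exist when all margins are positive.

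Eriksson et al. (2006) identified the possible obstructions with the facets of the marginal cone. They found exponentially many facets already for three variables. Fienberg and Rinaldo (2012) developed extended maximum likelihood estimation on this basis, and Wang et al. (2019) gave inner and outer approximations of the facial set. These works provide ways to treat one given table. They do not say which obstructions arise under sampling, how large the facial set is, or how many observations are needed for the MLE to exist. Thresholds for existence are known in other settings, such as logistic regression (Candès and Sur, 2020) and some exponential families on the cube and on graphs (Bogdan et al., 2022).

Our first goal is to answer these questions for all hierarchical models, when the number of variables is fixed, the numbers of levels are large, and the cell probabilities are comparable. The answer depends on one optimization problem over partitions of the generators. Merging the generators in each block of the optimal partition gives a larger model. We prove that the observed margins almost determine the margins of this larger model, and that every cell with positive margins in the larger model lies in the facial set. Such cells make up almost all of the facial set, and the extended MLE has an asymptotic product form on them. Only polylogarithmic windows around the transitions are excluded.

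Our second goal is to settle the conjecture of Eriksson et al. (2006) that, for $p\le q\le r$, all facets of the $p\times q\times r$ marginal cone come from the $p\times q\times q$ cone by collapsing. It fails for $4\times4\times5$ tables, and exponentially many levels can be needed.

The closest results we know are in probabilistic combinatorics. Bresler et al. (2025) found the threshold for recovering a random hypergraph from its graph projection. It has the same exponent as our transition for the model with all two-factor effects. Our statement about the last zero margin resembles the hitting time theorem of Hoffman et al. (2021) for the cohomology of random complexes.

We construct tables by repeatedly spreading marginal errors over cells. This idea was proposed for fractional triangle decompositions of random graphs by Mahabaduge and Simkin (2025) and developed by Joos and Smith (2026). Tran (2026) found the order of the threshold for fractional clique decompositions by another method. In those problems the edges are independent and each must receive weight one. Here the complex is arbitrary, and all the margins come from the same sample. The partitions that appear are the principal partitions of Narayanan (1991).

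Section 2 fixes notation and recalls the facts we need about facial sets. Section 3 states and proves the main theorem. Section 4 treats three-way tables and the collapsing conjecture.

## 2 Hierarchical models and facial sets

Consider $K$ variables with $d_1,\dots,d_K\ge2$ levels. The set of cells is $\mathcal X=\prod_v[d_v]$, and $D=|\mathcal X|$. For $S\subseteq[K]$, let $x_S$ be the restriction of a cell $x$ to $S$, and put $d_S=\prod_{v\in S}d_v$. A *table* is a real function $\mathbf m$ on $\mathcal X$. Its $S$-margin
$$\mathbf m_S(x)=\sum_{y:\,y_S=x_S}\mathbf m(y)$$
depends only on $x_S$, so it has $d_S$ entries. We write $\|\cdot\|_1$ for the sum of the absolute values of the entries of a table or a margin.

Let $\Delta$ be a simplicial complex on $[K]$. We call its maximal faces *generators*, denote their set by $\mathcal F$, and assume $f=|\mathcal F|\ge2$. The model space $\mathcal M_\Delta$ is spanned by the functions that depend only on $x_F$ for some $F\in\mathcal F$. The matrix $A_\Delta$ sends a table to its $F$-margins, and its columns generate the *marginal cone* $P_\Delta$.

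Let $\mathbf n$ be the observed table. Its *fiber* consists of the nonnegative real tables $\mathbf m$ with $A_\Delta\mathbf m=A_\Delta\mathbf n$. The *facial set* $\Phi$ is the union of their supports. We use the following known facts (Haberman, 1974; Barndorff-Nielsen, 1978; Eriksson et al., 2006; Fienberg and Rinaldo, 2012).

**Theorem 1.** *The columns indexed by $\Phi$ generate the smallest face of $P_\Delta$ containing $A_\Delta\mathbf n$. The MLE exists if and only if $\Phi=\mathcal X$. The extended MLE $\hat{\mathbf m}$ lies in the fiber and has support $\Phi$, and $\log\hat{\mathbf m}$ agrees on $\Phi$ with an element of $\mathcal M_\Delta$.*

For a family $\mathcal U$ of subsets of $[K]$, put
$$\Omega(\mathcal U)=\{x\in\mathcal X:\mathbf n_U(x)>0\text{ for all }U\in\mathcal U\}.$$
Clearly $\Phi\subseteq\Omega(\mathcal F)$. We say that *the margin rule is exact* if $\Phi=\Omega(\mathcal F)$ and the codimension in $P_\Delta$ of the face in Theorem 1 equals the number $z$ of zero entries in the margins $\mathbf n_F$, $F\in\mathcal F$. The residual degrees of freedom are then $|\Omega(\mathcal F)|-\dim\mathcal M_\Delta+z$, which is the traditional formula.

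From now on $\mathbf n$ counts $N\ge1$ independent observations from a distribution $\pi$ with
$$B^{-1}\le D\pi(x)\le B\qquad(x\in\mathcal X),$$
where $B\ge2$ may grow with the table. We do not assume that $\pi$ belongs to the model unless we say so. We put $\ell=\log(ND)$. All constants depend only on $K$.

## 3 Determining the facial set

We begin with the consequences that concern the margin rule. For a set $\mathcal J$ of generators, let $U(\mathcal J)$ be their union. Put $t=\max_{F\in\mathcal F}|F|$ and
$$\alpha^*=\max_{\mathcal J\subseteq\mathcal F,\ |\mathcal J|\ge2}\ \frac{\sum_{F\in\mathcal J}|F|-|U(\mathcal J)|}{|\mathcal J|-1}.$$
Two generators share at most $t-1$ variables, so the numerator is at most $t(|\mathcal J|-1)-1$. Hence $\alpha^*<t$.

**Theorem 2.** *There is a constant $C$ with the following properties.*

1. *If all variables have $d$ levels and $N\ge d^{\alpha^*}(B\ell)^C$, then the margin rule is exact with probability at least $1-(ND)^{-2}$.*
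2. *Suppose that $\min_v d_v\ge(B\log D)^C$ and that the observations arrive one at a time. With probability at least $1-1/D$, for every $N$ the MLE exists if and only if all margins $\mathbf n_F$ are positive.*
3. *Suppose that all variables have $d$ levels, $\pi$ is uniform, and $N=\lfloor d^t(t\log d+s)\rfloor$ with $s$ fixed. As $d\to\infty$, the probability that the MLE exists tends to $\exp(-f_te^{-s})$, where $f_t$ is the number of generators of size $t$.*

For example, $\alpha^*=K/(K-1)$ for the $K$-cycle, and $\alpha^*=2K/(K+1)$ for the model with all two-factor effects. In both cases the MLE needs about $2d^2\log d$ uniform observations.

Theorem 2 describes the last of several phases. To describe all of them we need one definition.

**Definition 3.** Let $\lambda_S=N/d_S$ be the average entry of the $S$-margin. The *weight* of a partition $\mathcal P$ of $\mathcal F$ is
$$W(\mathcal P)=\prod_{\mathcal J\in\mathcal P}\lambda_{U(\mathcal J)}.$$
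Let $\mathcal P^*=\{\mathcal J_1,\dots,\mathcal J_k\}$ have maximum weight. The *gap* is $\Lambda=W(\mathcal P^*)/\max_{\mathcal P\ne\mathcal P^*}W(\mathcal P)$. Put $U_j=U(\mathcal J_j)$, $\lambda_j=\lambda_{U_j}$, $\mathcal U=\{U_1,\dots,U_k\}$, and
$$\nu_j(x)=\frac{\mathbf n_{U_j}(x)}{N\pi_{U_j}(x)},\qquad \mu(x)=N\pi(x)\prod_{j=1}^k\nu_j(x),\qquad V=D\prod_{j=1}^k\min(1,\lambda_j).$$

Roughly, $DW(\mathcal P)$ counts the ways to assemble a cell by copying the variables $U(\mathcal J)$ from a different observation for each block $\mathcal J$. The table $\mu$ is the expected table multiplied by the ratios of observed to expected $U_j$-margins. Its support is $\Omega(\mathcal U)$.

**Theorem 4.** *There are constants $C,c>0$ such that the following holds whenever $\Lambda\ge(B\ell)^C$. With probability at least $1-(ND)^{-2}$:*

*(a) Some table $\mathbf m$ has the same $U_j$-margins as $\mathbf n$ for all $j$ and satisfies $|\mathbf m-\mu|\le\Lambda^{-c}\mu$ in every cell. Hence $\Omega(\mathcal U)\subseteq\Phi\subseteq\Omega(\mathcal F)$.*

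*(b) If every block of $\mathcal P^*$ is a single generator, the margin rule is exact.*

*With probability at least $1-\Lambda^{-c}$:*

*(c) We have $|\Omega(\mathcal F)\setminus\Omega(\mathcal U)|\le\Lambda^{-c}|\Phi|$, and $|\Phi|$ is within a factor $(B\ell)^C$ of $V$.*

*(d) Every table $\mathbf m'$ in the fiber satisfies $\|\mathbf m'_{U_j}-\mathbf n_{U_j}\|_1\le\Lambda^{-c}N$ for all $j$.*

*(e) If $\log\pi\in\mathcal M_\Delta$, then $\|\hat{\mathbf m}-\mu\|_1\le\Lambda^{-c}N$.*

The main work is in part (a). We will write $\mathbf m-\mu$ as a series whose $u$th term contains $u$ centered factors, and show that this term is exponentially small in $u$.

Throughout the proof, $b$ denotes a quantity of the form $(B\ell)^{O(1)}$, which may change from line to line. We take $C$ large enough that each such factor is absorbed by a small power of $\Lambda$. For nonempty $I\subseteq[k]$, put
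$$U_I=\bigcup_{i\in I}U_i,\qquad S_I=\bigcap_{i\in I}U_i,\qquad \kappa_I=\lambda_{U_I}\Big/\prod_{i\in I}\lambda_i.$$
Note that $\kappa_I=1$ when $|I|=1$.

**Lemma 5.** *If $|I|\ge2$, then $\kappa_I\le1/\Lambda$ and $d_{S_I}\le N/\Lambda$. If $|\mathcal J_j|\ge2$, then $\lambda_j<1$.*

*Proof.* Merging the blocks indexed by $I$ multiplies the weight by $\kappa_I$. In particular $d_{U_i\cap U_j}/N=\kappa_{\{i,j\}}\le1/\Lambda$ for $i\ne j$. Splitting $\mathcal J_j$ into two blocks replaces $\lambda_j$ by two factors, each at least $\lambda_j$. So $\lambda_j\le1/\Lambda$. ∎

### 3.1 A moment bound

In this subsection the counts $\mathbf n(x)$ are independent Poisson variables with means $N\pi(x)$.

Let $E_I$ be the operator that averages a function on $\mathcal X$ uniformly over the coordinates outside $S_I$, and write $E_j=E_{\{j\}}$. Then $E_IE_J=E_{I\cup J}$. Put $I^\circ=[k]\setminus I$ if $|I|=1$, and $I^\circ=[k]$ if $|I|\ge2$.

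A *tree average* is a random function defined recursively by
$$Y=E_I\Big[\xi\prod_{j\in J}\nu_j\prod_{j\in J'}(\nu_j-1)\;Y_1\cdots Y_r\Big].$$
Here $I\ne\emptyset$, the sets $J,J'\subseteq I^\circ$ are disjoint, $\xi$ is a deterministic function with $|\xi|\le B$, and $Y_1,\dots,Y_r$ are tree averages, with $r\ge0$. Each averaging operator in the expression is a *node*. A node is *marked* if its set $J'$ is nonempty.

**Lemma 6.** *Let $Y_1,\dots,Y_p$ be tree averages with $s$ nodes in total, of which $u$ are marked. If $(ks+1)^{2k}\le\Lambda$, then for every cell $x$,*
$$\big|\mathbb E\,Y_1(x)\cdots Y_p(x)\big|\le B^{(2k+2)s}\Lambda^{-u/(4k)}.$$

*Proof.* Number the nodes so that parents precede children. Give the node $v$, with operator $E_I$, a random cell $x^v$. This cell copies the cell of its parent on $S_I$, or copies $x$ there if $v$ is a root. Its other coordinates are fresh and uniform. The product $Y_1(x)\cdots Y_p(x)$ is the average, over these cells, of the product of all the factors $\xi(x^v)$, $\nu_j(x^v)$ and $\nu_j(x^v)-1$. Call $(v,j)$ a *slot* if $j\in J\cup J'$ at the node $v$, and call it *centered* if $j\in J'$. There are at most $ks$ slots, and we order them lexicographically.

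Fix the cells $x^v$ and apply the moment–cumulant formula to the slots. Each factor is an affine function of independent Poisson variables. So a single centered slot has cumulant zero, and any other nonempty set $\beta$ of slots has cumulant
$$\sum_{y}N\pi(y)\prod_{(v,j)\in\beta}\frac{\mathbf 1[y_{U_j}=x^v_{U_j}]}{N\pi_{U_j}(x^v)}
\ \le\ B^{|\beta|+1}\,\frac ND\sum_y\prod_{(v,j)\in\beta}\frac{\mathbf 1[y_{U_j}=x^v_{U_j}]}{\lambda_j}.$$
The moment is therefore at most $B^{(2k+1)s}\sum Z$ in absolute value. The sum runs over the partitions of the slots into classes in which no centered slot is alone, and
$$Z=\mathbb E\prod_{\text{classes }\beta}\Big(N\prod_{(v,j)\in\beta}\frac{\mathbf 1[y^\beta_{U_j}=x^v_{U_j}]}{\lambda_j}\Big).$$
The expectation is over the cells $x^v$ and over independent uniform cells $y^\beta$.

Call a slot a *repeat* if it is not the first of its class. Let $q$ be the number of nodes containing a repeat. We claim that $Z\le\Lambda^{-q}$.

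Visit the nodes in order. At $v$, reveal $x^v$ and then the cells $y^\beta$ of the classes that begin at $v$. Charge to $v$ the factors of its own slots and the factors $N$ of these new classes. Suppose that a new class meets $v$ in the slots with indices $j\in J_1$. Given $x^v$ and the past, its contribution has expectation
$$\frac{N}{d_{U_{J_1}}\prod_{j\in J_1}\lambda_j}=\kappa_{J_1},$$
and different new classes are conditionally independent.

Let $J_0$ index the slots of $v$ that belong to older classes. If $J_0\ne\emptyset$, their indicators prescribe $x^v$ on $U_{J_0}$. Given the past, their contribution has expectation at most
$$\frac{d_{S_I}}{d_{U_{J_0}\cup S_I}\prod_{j\in J_0}\lambda_j}.$$
If $I=\{i\}$, then $i\notin J_0$ and this equals $\kappa_{J_0\cup\{i\}}$. If $|I|\ge2$, it is at most $\kappa_{J_0}d_{S_I}/N$. By Lemma 5, both bounds are at most $1/\Lambda$. Thus the conditional expectation of the charge at $v$ is at most $1$, and at most $1/\Lambda$ if $v$ contains a repeat. This proves the claim.

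Every marked node has a slot in a class of size at least two. The number of such slots is at most twice the number of repeats, so $u\le2kq$.

A partition is determined by naming, for each repeat, the first slot of its class. Hence at most $(ks+1)^{kq}$ partitions have their repeats in exactly a given set of $q$ nodes. Together they contribute at most $\Lambda^{-q/2}\le\Lambda^{-u/(4k)}$ to $\sum Z$. There are $2^s\le B^s$ sets of nodes, and the lemma follows. ∎

Put $\varepsilon=\Lambda^{-1/(16k)}$ and $\tau=\lceil\ell\rceil$. We may assume $\varepsilon\le e^{-3}$. Say that a random function has *order $u$* if it is a sum of at most $4^{ku}$ tree averages, each with $u$ marked nodes and at most $2u$ nodes.

**Corollary 7.** *If $R$ has order $u$, with $1\le u\le\tau$, then $\Pr(|R(x)|>\varepsilon^u)\le(ND)^{-10}$ for every cell $x$.*

*Proof.* Take $p=2\lceil5\ell\rceil$ and apply Lemma 6 to $p$ copies of one summand. The hypothesis holds because $s\le2up=O(\ell^2)$. By Minkowski's inequality, the $L^p$ norm of $R(x)$ is at most
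$$4^{ku}B^{(4k+4)u}\Lambda^{-u/(4k)}\le\varepsilon^{2u}.$$
Markov's inequality bounds the probability by $\varepsilon^{up}\le e^{-p}$. ∎

### 3.2 Fitting the margins

Two tables have the same $U_j$-margin exactly when they have the same image under $E_j$. We record marginal errors as vectors $r=(r_1,\dots,r_k)$, where $r_j$ is a function of $x_{U_j}$. We say that $r$ *represents* a table $\mathbf e$ if $E_j\mathbf e=\nu_jr_j$ for all $j$.

For any vector $r$, put $r_{\{j\}}=r_j$. For $|I|\ge2$, put $r_I=E_I[\nu_ir_i]$ with $i=\min I$. Let $\nu=\prod_j\nu_j$, and define a table $Gr$ and a vector $Hr$ by
$$Gr=\nu\sum_{I\ne\emptyset}(-1)^{|I|+1}r_I,\qquad
(Hr)_j=\sum_{I\ne\emptyset}(-1)^{|I|}E_j\Big[\theta_{I,j}\,r_I\Big(\prod_{l\in I^\circ\setminus\{j\}}\nu_l-1\Big)\Big].$$
Here $\theta_{I,j}=\nu_i$ if $I=\{i\}$ with $i\ne j$, and $\theta_{I,j}=1$ otherwise. The table $Gr$ is a correction supported on $\Omega(\mathcal U)$. The next lemma shows that $Hr$ is the error it leaves.

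**Lemma 8.** *If $r$ represents $\mathbf e$, then $Hr$ represents $\mathbf e-Gr$.*

*Proof.* For every $I$ we have $\nu=\nu_j\theta_{I,j}\prod_{l\in I^\circ\setminus\{j\}}\nu_l$. Therefore
$$E_j[Gr]=\nu_j\sum_{I\ne\emptyset}(-1)^{|I|+1}E_j[\theta_{I,j}r_I]-\nu_j(Hr)_j.$$
The term $I=\{j\}$ of the sum is $r_j$. For every other $I$ we have $\theta_{I,j}r_I=E_I\mathbf e$, so the term is $(-1)^{|I|+1}E_{I\cup\{j\}}\mathbf e$. These terms cancel in pairs $I$, $I\cup\{j\}$. ∎

Let $g=D\pi$. Then $(D/N)\mu=g\nu$ and $E_j[(D/N)\mathbf n]=\nu_jE_jg$. So the initial error $(D/N)(\mathbf n-\mu)$ is represented by
$$r^0_j=-E_j\Big[g\Big(\prod_{l\ne j}\nu_l-1\Big)\Big].$$
For part (b) we also need the following operators on functions of $x_{U_j}$:
$$H_jh=\sum_{I\ni j,\ |I|\ge2}(-1)^{|I|+1}E_I[(\nu_j-1)h].$$
Operator norms below are taken with respect to the supremum norm.

**Lemma 9.** *With probability at least $1-(ND)^{-2}$, all of the following hold:*

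- *$\|H^{u-1}r^0\|_\infty\le\varepsilon^u$ for $1\le u\le\tau$;*
- *$\|H^\tau\|\le\frac12$, and $\|H_j^\tau\|\le\frac12$ for all $j$;*
- *$E_I\nu_i\le2$ whenever $i\in I$ and $|I|\ge2$.*

*Proof.* Start with Poisson counts. Use the expansion
$$\prod_{l\in L}\nu_l-1=\sum_{\emptyset\ne J'\subseteq L}\ \prod_{l\in J'}(\nu_l-1).$$
It shows that each $r^0_j$ has order $1$. It also shows that one application of $H$ multiplies the number of terms by at most $4^k$. Each term gains one marked node $E_j$, and at most one unmarked node $E_I$ from the definition of $r_I$. The marked node is admissible because $j$ occurs in neither $J'$ nor $\theta_{I,j}$, and the index of $\theta_{I,j}$ is not in $J'$.

Hence the components of $H^{u-1}r^0$ have order $u$. Applying $H^\tau$ to a standard basis vector, which we absorb into the innermost factor $\xi$, shows that the matrix entries of $H^\tau$ are values of functions of order $\tau$. The same holds for $H_j^\tau$. Finally, $E_I\nu_i-1=E_I[\nu_i-1]$ has order $1$.

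Since $k\le2^K\le D$, the matrices have at most $D^2$ rows and columns, and there are at most $(ND)^5$ distinct quantities to control. By Corollary 7, they all obey their bounds $\varepsilon^u$ outside an event of probability $(ND)^{-5}$. The norm bounds follow from $D^2\varepsilon^\tau\le D^2(ND)^{-3}\le\frac12$.

The multinomial table is the Poisson table conditioned to have total $N$. This event has probability at least $1/(e\sqrt N)$, which gives the stated bound. ∎

*Proof of Theorem 4(a) and (b).* Work on the event of Lemma 9. Since $\|H^\tau\|\le\frac12$, the series $\sum_{u\ge0}H^ur$ converges for every $r$. If $r$ represents $\mathbf e$, then Lemma 8 shows that
$$\sum_{u\ge0}GH^ur\tag{1}$$
is a table supported on $\Omega(\mathcal U)$ with the same $U_j$-margins as $\mathbf e$.

Apply this to $r^0$, and put $\mathbf m=\mu+(N/D)\sum_uGH^ur^0$. This table has the same $U_j$-margins as $\mathbf n$. We have
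$$\sum_{u\ge0}\|H^ur^0\|_\infty\le2\sum_{u=1}^\tau\varepsilon^u\le4\varepsilon,\qquad |Gr|\le2^{k+1}\|r\|_\infty\,\nu.$$
Hence $|\mathbf m-\mu|\le2^{k+3}B\varepsilon\,\mu$. So $\mathbf m$ is positive on $\Omega(\mathcal U)$ and zero elsewhere. It lies in the fiber because each generator is contained in some $U_j$. This proves (a).

For (b) we have $\mathcal U=\mathcal F$, so $\Phi=\Omega(\mathcal F)$ by (a). Any real table whose margins vanish at the $z$ zero entries is represented by some $r$. By (1), it has the same margins as a real table supported on $\Phi$. So the linear span of the face is the subspace of the column space of $A_\Delta$ on which these $z$ coordinates vanish. It remains to show that the corresponding $z$ rows of $A_\Delta$ are linearly independent.

Suppose that $\sum_jh_j=0$, where $h_j$ is a function of $x_{U_j}$ with $\nu_jh_j=0$. The operator $\prod_{i\ne j}(1-E_i)$ annihilates every $h_i$ with $i\ne j$, so it annihilates $h_j$. Expanding it, and using $E_jh_j=h_j$, gives
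$$h_j=\sum_{I\ni j,\ |I|\ge2}(-1)^{|I|}E_Ih_j.$$
Since $h_j=-(\nu_j-1)h_j$, this says that $h_j=H_jh_j$. As $\|H_j^\tau\|\le\frac12$, we get $h_j=0$. ∎

### 3.3 The merged margins

The remaining parts follow from (a) and a first moment estimate. A *witness* for a cell $x$ on a set $\mathcal J$ of generators assigns to each $F\in\mathcal J$ one of the $N$ observations that agrees with $x$ on $F$. Its *pattern* is the partition of $\mathcal J$ according to the observation assigned. For $I\subseteq[k]$, let $w_I(x)$ count the witnesses on $\bigcup_{j\in I}\mathcal J_j$ whose pattern is not $\{\mathcal J_j:j\in I\}$.

**Lemma 10.** *For every $x$ and $I$ we have $\mathbb E\,w_I(x)\le b\Lambda^{-1}\prod_{j\in I}\lambda_j$.*

*Proof.* The expected number of witnesses with pattern $\mathcal Q$ is at most $B^f\prod_{\mathcal J\in\mathcal Q}\lambda_{U(\mathcal J)}$. Substituting $\mathcal Q$ for the blocks $\mathcal J_j$, $j\in I$, gives a partition of $\mathcal F$ other than $\mathcal P^*$. So the product is at most $\Lambda^{-1}\prod_{j\in I}\lambda_j$. ∎

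*Proof of Theorem 4(c)–(e).* Work on the event in (a), and let $\delta$ be the relative error obtained there. We apply Markov's inequality a bounded number of times, each time with a factor $\Lambda^{1/2}$. Since $\Lambda\le(ND)^f$, the total failure probability is at most $\Lambda^{-c}$ for a small constant $c$.

(c) By Chernoff's bounds, with probability at least $1-(ND)^{-2}$ every positive entry of every $\mathbf n_{U_j}$ is within a factor $b$ of $\max(1,\lambda_j)$. Then $\mathbf m$ is within a factor $b$ of $N/V$ throughout $\Omega(\mathcal U)$. Its total is $N$, so $|\Omega(\mathcal U)|$ is within a factor $b$ of $V$.

Let $I=\{j:\lambda_j<1\}$. By Lemma 5, the blocks not indexed by $I$ are single generators. So a cell $x\in\Omega(\mathcal F)\setminus\Omega(\mathcal U)$ has $\mathbf n_{U_j}(x)=0$ for some $j\in I$, and therefore $w_I(x)\ge1$. By Lemma 10, the expected number of such cells is at most $bV/\Lambda$. This proves (c).

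(d) Fix $j$ and $F\in\mathcal J_j$. We claim that every $\mathbf m'$ in the fiber satisfies
$$\mathbf m'_{U_j}(x)-\mathbf n_{U_j}(x)\le w_{\{j\}}(x).$$
If some generator in $\mathcal J_j$ has a zero margin at $x$, the left side is zero. Otherwise it is at most $\mathbf n_F(x)-\mathbf n_{U_j}(x)$. This counts the observations that agree with $x$ on $F$ but not on $U_j$, and each of them extends to a nonconstant witness on $\mathcal J_j$. The claim follows.

The two margins have the same total. So their distance is at most twice the sum of $w_{\{j\}}$ over the $d_{U_j}$ marginal entries. This sum does not depend on $\mathbf m'$, and its expectation is at most $bN/\Lambda$.

(e) Choose $F_j\in\mathcal J_j$ and put
$$\gamma_j(x)=\max\{\nu_j(y):y_{F_j}=x_{F_j}\}.$$
Let $\gamma=N\pi\prod_j\gamma_j$ on $\Phi$, and $\gamma=0$ elsewhere. Then $\gamma\ge\mu$, and $\gamma$ is positive on $\Phi$. There $\log\gamma$ agrees with an element of $\mathcal M_\Delta$.

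Suppose that $x\in\Phi$ and $\gamma_j(x)\ne\nu_j(x)$. Then $|\mathcal J_j|\ge2$. There are $\prod_{F\in\mathcal J_j}\mathbf n_F(x)$ witnesses on $\mathcal J_j$, and $\mathbf n_{U_j}(x)$ of them are constant. These two numbers are not both $1$, since that would give $\gamma_j(x)=\nu_j(x)$. As every factor $\mathbf n_F(x)$ is at least $\mathbf n_{U_j}(x)$, at most half of the witnesses are constant. Hence $w_{[k]}(x)\ge\frac12\prod_{F\in\mathcal F}\mathbf n_F(x)$.

Also $\gamma_i\le B\mathbf n_{F_i}/\lambda_i$ for every $i$. Thus, in every cell,
$$0\le\gamma(x)-\mu(x)\le\frac{2B^{k+1}N}{D\prod_j\lambda_j}\,w_{[k]}(x).$$
Lemma 10 and Markov's inequality give $\|\gamma-\mu\|_1\le bN\Lambda^{-1/2}$.

For a nonnegative table $\mathbf a$ supported in $\Phi$, put $\mathrm{KL}(\mathbf a)=\sum_{x\in\Phi}\big(\mathbf a\log(\mathbf a/\gamma)-\mathbf a+\gamma\big)$. By Theorem 1, $\log(\hat{\mathbf m}/\gamma)$ agrees on $\Phi$ with an element of $\mathcal M_\Delta$. So it has the same inner product with $\mathbf m$ as with $\hat{\mathbf m}$, and
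$$\mathrm{KL}(\mathbf m)-\mathrm{KL}(\hat{\mathbf m})=\sum\mathbf m\log(\mathbf m/\hat{\mathbf m})\ge0.$$
Since $\mathbf m\le(1+\delta)\gamma$ and $\|\mu\|_1\le(1+2\delta)N$, we obtain
$$\mathrm{KL}(\hat{\mathbf m})\le\mathrm{KL}(\mathbf m)\le3\delta N+\|\gamma-\mu\|_1.$$
Pinsker's inequality for finite measures states that $\|\hat{\mathbf m}-\gamma\|_1^2\le2\max(N,\|\gamma\|_1)\,\mathrm{KL}(\hat{\mathbf m})$. This proves (e), after decreasing $c$. ∎

### 3.4 The phases

*Proof of Theorem 2.* Starting from the partition into single generators, forming a block $\mathcal J$ multiplies the weight by $\lambda_{U(\mathcal J)}/\prod_{F\in\mathcal J}\lambda_F$.

(1) This factor is at most $(d^{\alpha^*}/N)^{|\mathcal J|-1}$. So the partition into single generators is optimal, $\Lambda\ge N/d^{\alpha^*}$, and Theorem 4(b) applies.

(2) If $N<\max_Fd_F$, some margin has a zero and the MLE does not exist. Suppose that $\max_Fd_F\le N\le D^3$. Then all $\lambda_F\ge1$. If $F,F'\in\mathcal J$ are distinct, the factor above is at most $d_{F\cap F'}/N\le1/\min_vd_v$. So the partition into single generators is optimal, with $\Lambda\ge\min_vd_v$.

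After increasing $C$, Theorem 4(b) applies to all these $N$, with total failure probability at most $2/D^2$. The first $D^3$ observations miss some cell with probability at most $De^{-D^2/B}\le De^{-D}$. This covers all larger $N$, and $2/D^2+De^{-D}\le1/D$ for $D\ge4$.

(3) With probability tending to one, the margins on fewer than $t$ variables are positive. Fix an integer $q\ge1$. Any $q$ distinct entries of the margins on $t$ variables cover a set of cells of probability $qd^{-t}(1+O(1/d))$. They are therefore all zero with probability $(1+o(1))(d^{-t}e^{-s})^q$. By the method of factorial moments, the number of zero entries converges to a Poisson variable with mean $f_te^{-s}$. Now use (2). ∎

Suppose now that all variables have $d$ levels and $N=d^\alpha$. Then
$$\log_dW(\mathcal P)=\alpha|\mathcal P|-\sum_{\mathcal J\in\mathcal P}|U(\mathcal J)|.$$
The maximum over $\mathcal P$ is a convex piecewise linear function of $\alpha$ with at most $f-1$ breakpoints. We call them the *critical exponents*. The largest is $\alpha^*$. The next statement shows that Theorem 4 covers every noncritical exponent. Its uniqueness assertion is part of the theory of Narayanan (1991), and we include the short argument.

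**Proposition 11.** *If $\alpha$ is at distance $\eta>0$ from the set of critical exponents, then $\mathcal P^*$ is unique and $\Lambda\ge d^{\min(1,\eta)}$.*

*Proof.* Optimal partitions minimize the sum over their blocks of $\sigma(\mathcal J)=|U(\mathcal J)|-\alpha$. This function is submodular on intersecting pairs. Since $\alpha$ is not critical, all optimal partitions have the same number of blocks.

If there were two, some block $\mathcal J$ of the first would meet exactly $r\ge2$ blocks $\mathcal J'_1,\dots,\mathcal J'_r$ of the second. Applying submodularity $r$ times gives
$$\sigma(\mathcal J)+\sum_i\sigma(\mathcal J'_i)\ge\sigma\Big(\bigcup_i\mathcal J'_i\Big)+\sum_i\sigma(\mathcal J\cap\mathcal J'_i).$$
The last sum is at least $\sigma(\mathcal J)$, because the first partition is optimal. So merging the $\mathcal J'_i$ gives an optimal partition with fewer blocks, a contradiction.

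For $\mathcal P\ne\mathcal P^*$, the quantity $\log_d\big(W(\mathcal P^*)/W(\mathcal P)\big)$ is an affine function of $\alpha$ with integer coefficients. It is positive on the interval of noncritical exponents containing $\alpha$. Hence it is at least $\min(1,\eta)$. ∎

Thus Theorem 4 applies once $d\ge(B\ell)^C$ and $N$ differs from each critical sample size by a factor of at least $(B\ell)^C$.

**Example 12 (5-cycle with a chord).** Let $\Delta=[12][23][34][45][15][13]$. For partitions with $1,\dots,6$ blocks, the least values of $\sum|U(\mathcal J)|$ are $5,7,8,9,11,12$. The critical exponents are therefore $4/3$ and $3/2$. For bounded $B$ we obtain the following table.

| Range | $\mathcal U$ | Size of $\Phi$, up to logarithms |
|---|---|---|
| $\alpha<4/3$ | $[12345]$ | $N$ |
| $4/3<\alpha<3/2$ | $[123][34][45][15]$ | $N^4/d^4$ |
| $3/2<\alpha\le2$ | $\mathcal F$ | $N^6/d^7$ |
| $\alpha>2$ | $\mathcal F$ | $d^5$ |

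In the first range, the six two-way margins determine all but $o(N)$ of the observations. In the second, they determine the $[123]$-margin up to $o(N)$, and the fitted values spread over far more than $N$ cells. In the last two, the margin rule is exact.

## 4 Three-way tables

In this section $\Delta=[12][13][23]$ is the model of no three-factor effect. A *line* is a set of cells on which two coordinates are fixed.

### 4.1 The transition at $d^{3/2}$

For $d\times d\times d$ tables the only critical exponent is $3/2$. Let $B$ be bounded and let $C$ be large. If $N\le d^{3/2}/(\log d)^C$, then with high probability the whole fiber lies within distance $o(N)$ of the observed table. If $N\ge d^{3/2}(\log d)^C$, then with high probability the facial set consists exactly of the cells whose three lines contain an observation. The exponent in the second statement cannot be lowered.

**Proposition 13.** *Let $\pi$ be uniform, $N/d\to\infty$ and $N/d^{3/2}\to0$. Then $\Phi\ne\Omega(\mathcal F)$ with probability tending to one.*

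*Proof.* Call a triple of observations $(y,y',y'')$ a *triangle with center $x$* if they differ from $x$ in exactly the third, second and first coordinate, respectively. Every center lies in $\Omega(\mathcal F)$.

The expected number of triangles is $(1+o(1))N^3/d^3$, which tends to infinity. By symmetry, the events for triples sharing at most one observation are independent. Triples sharing two contribute $O(N^4/d^5)$ to the variance. So the variance is at most a constant times the mean, and the number of triangles is concentrated. By Markov's inequality, it now suffices to show that the center of a given triangle lies in $\Phi$ with conditional probability $o(1)$.

Except with probability $N/d^2$, the observation $y$ is alone on the line $(x_1,x_2,\cdot)$. Suppose this is so, and that some $\mathbf m$ in the fiber has $\mathbf m(x)>0$. Then $\mathbf m(y)<1$. So $\mathbf m$ is positive at a cell $(x_1,s,y_3)$ with $s\ne x_2$, and both lines $(x_1,s,\cdot)$ and $(\cdot,s,y_3)$ contain an observation.

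The second line avoids $y,y',y''$, and so does the first unless $s=y'_2$. The probability that such an $s$ exists is therefore at most
$$N/d^2+d\,(N^2/d^4+N/d^3)=o(1).\qquad ∎$$

### 4.2 Collapsing

Write $P^{p,q,r}$ for the marginal cone of a $p\times q\times r$ table. Merging levels of the variables maps it onto the cone of a smaller table. A facet is *obtained by collapsing* if it is the preimage of a facet under such a map. Eriksson et al. (2006) conjectured that for $p\le q\le r$ every facet of $P^{p,q,r}$ is obtained by collapsing to $P^{p,q,q}$.

If a collapsing merges two levels of the third variable, then the facial set of any preimage has equal slices at those levels. So the following theorem disproves the conjecture for every $p=q\ge4$.

**Theorem 14.** *For $p\ge4$ and $p+1\le r\le2^{p-2}+2$, the cone $P^{p,p,r}$ has a facet whose $r$ slices are pairwise distinct.*

*Proof.* Let $\rho$ be the distance in the complete bipartite graph with sides $\{1,2\}$ and $R=\{3,\dots,p\}$. A *height function* is a map $\varphi:[p]\to\mathbb Z$ with $\varphi(1)=0$ that changes by exactly one along every edge. There are $2^{p-2}+2$ height functions. We name $p+1$ of them:

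- $\varphi_0$ is $0$ on $\{1,2\}$ and $1$ on $R$;
- $\varphi_v$, for $v\in R$, differs from $\varphi_0$ only in that $\varphi_v(v)=-1$;
- $\varphi_\pm$ is $\pm1$ on $R$ and $\pm2$ at the vertex $2$.

Index the levels of the third variable by any $r$ height functions that include these. The function
$$h_0(i,j,\varphi)=\rho(i,j)-\varphi(i)+\varphi(j)$$
is nonnegative, nonzero, and lies in $\mathcal M_\Delta$. Its zeros, which we call *tight* cells, form the facial set of a proper face. In the slice $\varphi$, exactly one orientation of each edge is tight, and these orientations determine $\varphi$. So the slices are distinct. The face is a facet if the elements $h\in\mathcal M_\Delta$ that vanish on the tight cells form a space of dimension one.

Write such an $h$ as a sum of three two-variable functions, with the term $a(i,j)$ normalized so that $a(i,i)=0$. The cells $(i,i,\varphi)$ are tight, so
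$$h(i,j,\varphi)=a(i,j)-\psi_\varphi(i)+\psi_\varphi(j)$$
for some functions $\psi_\varphi$. By absorbing $\psi_{\varphi_0}$ into $a$, we may assume $\psi_{\varphi_0}=0$. We now read off the conditions imposed by the tight cells.

- The slice $\varphi_0$ gives $a(v,1)=a(v,2)=0$ for all $v\in R$.
- In the slice $\varphi_v$, the pairs $(w,1)$ and $(w,2)$ are tight for $w\in R\setminus\{v\}$. So $\psi_{\varphi_v}(1)=\psi_{\varphi_v}(2)$. The pairs $(1,v)$ and $(2,v)$ are also tight, so $a(1,v)=a(2,v)$.
- In the slice $\varphi_+$, the pairs $(v,1)$ and $(2,v)$ are tight. So $a(2,v)=\psi_{\varphi_+}(2)-\psi_{\varphi_+}(1)$ for all $v\in R$. Call this common value $s$.

If $s=0$, then $a$ vanishes on both orientations of every edge, and so every $\psi_\varphi$ is constant. The remaining pairs $(v,w)$, $(2,1)$ and $(1,2)$ are tight for $\varphi_w$, $\varphi_+$ and $\varphi_-$, respectively. Hence $a=0$ and $h=0$. Thus one linear condition forces $h=0$, and the space has dimension one. ∎

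**Example 15 (A facet of $P^{4,4,5}$).** For $p=4$, the slices $\varphi_0,\varphi_3,\varphi_4,\varphi_+,\varphi_-$ are shown below. A star marks a cell of the facial set.
$$
\begin{array}{cccc|cccc|cccc|cccc|cccc}
\ast&0&0&0& \ast&0&\ast&0& \ast&0&0&\ast& \ast&0&0&0& \ast&\ast&\ast&\ast\\
0&\ast&0&0& 0&\ast&\ast&0& 0&\ast&0&\ast& \ast&\ast&\ast&\ast& 0&\ast&0&0\\
\ast&\ast&\ast&0& 0&0&\ast&0& \ast&\ast&\ast&\ast& \ast&0&\ast&0& 0&\ast&\ast&0\\
\ast&\ast&0&\ast& \ast&\ast&\ast&\ast& 0&0&0&\ast& \ast&0&0&\ast& 0&\ast&0&\ast
\end{array}
$$

## 5 Summary

The facets of marginal cones are more varied than was conjectured, but the face containing the margins of a large sparse sample has a simple description. One partition of the generators gives the size of the facial set, almost all of its cells, and the asymptotic form of the extended MLE. Above the last critical sample size, the traditional treatment of zero margins gives the facial set and the degrees of freedom exactly, with high probability. Our results do not cover the polylogarithmic windows around the critical sample sizes, or tables in which the number of variables grows.
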